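\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\KK{{\mathbb K}}
\def\OO{{\mathcal O}}
\def\FF{{\mathcal F}}
\def\pp{{\mathfrak p}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\id}{id}
\renewcommand{\labelenumi}{\rm\roman{enumi})}

\begin{document}

\begin{center}
{\LARGE\bf Categorical Quotients

\bigskip

of Toric Prevarieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

{\small\noindent{\bf Abstract.}\enspace
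A'Campo--Neuen and Hausen showed that every subtorus action on a toric
prevariety has a toric prequotient, which is universal for invariant
toric morphisms. We prove that, up to an \'etale map, it is universal
for all invariant morphisms to prevarieties, algebraic spaces and
complex spaces. We then give necessary and sufficient
convex--geometrical conditions for the existence of a categorical
quotient in each of these three categories, with and without the
separation axiom. In particular, a quotient among varieties, or among
separated algebraic spaces, exists if and only if the toric quotient
is surjective. The condition for Hausdorff complex spaces is strictly
stronger.}

\section*{Introduction}

A {\it categorical quotient} for a group action is an invariant
morphism through which every invariant morphism factors uniquely.
Whether it exists depends on the category in which the morphisms are
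taken. We consider a complex toric prevariety $X$ with acting torus
$T$ and the action of a subtorus $H\subset T$. A'Campo--Neuen and
Hausen proved that there is always a categorical quotient
$p\colon X\to Y$ in the category of toric prevarieties, the {\it toric
prequotient} (see \cite{AH2}, Theorem 7.2). Composing it with the toric
separation of $Y$ gives the {\it toric quotient} $s\colon X\to Y^s$,
which is universal for invariant toric morphisms to toric varieties
(see also \cite{AH1}).

These universal properties say nothing about non--toric morphisms.
The examples of \cite{AH3} show that quotients can fail to exist among
varieties and among prevarieties, and that the two failures are
independent. Problem 7.1 of \cite{AH4} asks for necessary and
sufficient conditions in the category of varieties.

Several partial answers are known. The map $p$ is categorical among
prevarieties if it is a good prequotient, and also for the Cox type
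presentations of \cite{AH2}, Section 8. The map $s$ is categorical
among varieties if $\dim T/H\le 2$ (see \cite{AH3}), if $s$ is weakly
proper and $\dim Y^s=\dim T/H$, or if $X$ has a fan with convex support
(see \cite{A1}). For divisorial targets the problem is solved in
\cite{AH4}, by decomposing an invariant morphism into a toric and a
non--toric part. Celik \cite{Ce} showed for one non--surjective $s$
that $s(X)$ is a quotient in Bia\l ynicki--Birula's category of dense
constructible subsets \cite{BB}; results of this kind for factorial
actions are in \cite{ACH}. Quotients of simplicial toric varieties in
the category of varieties are also the subject of \cite{A2}. That
article was not available to us, and it may overlap with the variety
case of Theorem \ref{sep}.

In the first part of this article we extend the universal property of
the toric prequotient: {\it Every $H$--invariant morphism from $X$ to a
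prevariety, an algebraic space or a complex space factors through a
space that is \'etale over $Y$} (see Theorem \ref{factor}). From this we
obtain: {\it In each of these three categories, a categorical quotient
exists if and only if $p$ is a topological quotient map with connected
fibres, and then it is $p$.} The condition can be read off from the
systems of fans (see Theorem \ref{nonsep}).

The second part treats separated targets. {\it A categorical quotient
among varieties, or among separated algebraic spaces, exists if and
only if $s$ is surjective} (see Theorem \ref{sep}). Moreover, $s(X)$ is
always a quotient among dense constructible subsets. For Hausdorff
complex spaces we find a third criterion (see Theorem \ref{analytic}),
and an action that has an algebraic quotient but no analytic one (see
Example \ref{octa}). The last section proves the statement on varieties
over any algebraically closed field, which is the generality in which
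the problem was posed in \cite{AH4}.

\medskip

Except in Section 7 we work over $\CC$. A {\it space} is either a
quasi--separated algebraic space of finite type or a complex analytic
space, with no separation or countability condition. Morphisms are
algebraic or holomorphic accordingly, and points are $\CC$--valued. By
$\OO_{Z,z}$ we always mean the {\it analytic} local ring; for an
algebraic space it is taken in an \'etale chart. A morphism is \'etale
if and only if it induces isomorphisms of these rings. A dominant
morphism of irreducible normal algebraic spaces induces injections,
because the image of any non--empty open set has interior points. We
use the fact that a separated quasi--finite algebraic space over a
scheme is a scheme (see \cite{Kn}, II.6.16). When we speak of quotients
among separated spaces, $X$ itself need not be separated.

\section{Families of Cones}

Let $N$ be the lattice of one--parameter subgroups $\lambda_v$ of $T$,
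let $M$ be the lattice of characters $\chi^u$, and let $L\subset N$
correspond to $H$. Cones are rational and polyhedral, but need not be
strictly convex. We write $\gamma^\circ$ for the relative interior and
$\prec$ for the face relation. If the relative interior of a subcone
of $\gamma$ meets a face of $\gamma$, then the subcone lies in that
face. Moreover, by \cite{AH2}, Lemma 5.1,
\begin{equation}\label{interior}
\delta^\circ\cap\gamma\ne\emptyset
\quad\Longrightarrow\quad
\gamma^\circ\subset(\gamma+\delta)^\circ .
\end{equation}

For a cone $\gamma$ in $N$, let $U_\gamma:=\Spec\CC[\gamma^\vee\cap M]$,
let $T_\gamma\subset T$ be the subtorus given by $N\cap\lin\gamma$, and
let $B_\gamma\cong T/T_\gamma$ be the closed orbit of $U_\gamma$. For
$\varrho\subset\gamma$ the natural map $U_\varrho\to U_\gamma$ is always
denoted by $\pi$. It sends $B_\varrho$ onto $B_\delta$, where $\delta$
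is the face of $\gamma$ with $\varrho^\circ\subset\delta^\circ$.

A splitting $T=T_\gamma\times T''$ gives $U_\gamma=U'\times T''$. Here
$U'$ belongs to the monoid of characters of $T_\gamma$ that are
non--negative on $\gamma$; let $u_i\ne0$ be generators of it. A {\it
standard neighbourhood} of a point of $B_\gamma$ is one of the form
$$\{y\in U';\ |\chi^{u_i}(y)|<\varepsilon_i\hbox{ for all }i\}\times V'',$$
with $V''\subset T''$ open and connected. These sets form a
neighbourhood basis and are stable under the maximal compact subgroup
of $T_\gamma$. The inequalities are convex in logarithmic coordinates.
So a standard neighbourhood has a connected preimage in $T$, and it
meets each orbit of $U_\gamma$ in a non--empty connected set.

Let $\Omega$ be the partially ordered set of labelled cones of $X$,
taken modulo the glueing relation (see \cite{AH2}, Section 2). We
suppress the labels. Thus each $\sigma\in\Omega$ gives a chart
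$U_\sigma\subset X$ and an orbit $B_\sigma$, and $\tau\prec\sigma$ means
$B_\sigma\subset\overline{B_\tau}$.

\begin{definition}
A {\it family} is a collection of cones
$(\gamma_\sigma)_{\sigma\in\Omega}$ in $N$ with $L\subset\gamma_\sigma$
and $\sigma^\circ\subset\gamma_\sigma^\circ$. We call it
\begin{enumerate}
\item {\it compatible}, if $\tau\prec\sigma$ implies
$\gamma_\tau\prec\gamma_\sigma$,
\item {\it tight}, if $\gamma_\tau^\circ\cap\gamma_\sigma\ne\emptyset$
implies $\gamma_\tau\prec\gamma_\sigma$.
\end{enumerate}
\end{definition}

Tight families are compatible. In a compatible family, the cone
$\gamma_0$ attached to the zero cone is a linear subspace, and it is the
minimal face of every $\gamma_\sigma$.

The following operation is adapted from the algorithms of \cite{AH1}
and \cite{AH2}. Given a family and a lattice point
$v\in\gamma_\tau^\circ\cap\gamma_\sigma$, let $\delta$ be the face of
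$\gamma_\sigma$ with $v\in\delta^\circ$. A {\it step} replaces
$$\gamma_\sigma\ \hbox{ by }\ \gamma_\sigma+\gamma_\tau,
\qquad \gamma_\tau\ \hbox{ by }\ \gamma_\tau+\delta .$$
By (\ref{interior}) the result is again a family. The step is called
{\it local} if $\tau\prec\sigma$ and $v\in\tau^\circ$.

\begin{lemma}\label{steps}
Starting from $\gamma_\sigma=\sigma+L_\RR$, finitely many local steps
lead to the smallest compatible family, and finitely many arbitrary
steps lead to the smallest tight family.
\end{lemma}

\begin{proof}
Every cone that occurs is generated by $L_\RR$ and some rays of
$\Omega$. So both processes become stationary. A step changes nothing
if and only if $\gamma_\tau=\delta$. Hence the final family is
compatible, respectively tight.

Let $(\gamma^*_\sigma)$ be any compatible, respectively tight, family,
and suppose that $\gamma_\sigma\subset\gamma^*_\sigma$ for all $\sigma$
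before a step. Then $\gamma_\tau^\circ\subset(\gamma^*_\tau)^\circ$,
because both sets contain $\tau^\circ$. So $v$ lies in
$(\gamma^*_\tau)^\circ\cap\gamma^*_\sigma$, and in either case
$\gamma^*_\tau\prec\gamma^*_\sigma$. This gives
$\gamma_\tau\subset\gamma_\sigma^*$ and $\delta\subset\gamma^*_\tau$.
Thus the inclusions persist.
\end{proof}

Let $(P,\pp)$ be the map of systems of fans that defines the toric
prequotient $p\colon X\to Y$. By its construction in \cite{AH2},
Section 7, the lattice homomorphism $P$ is surjective.

\begin{proposition}\label{smallest}
The cones $\gamma_\sigma:=P_\RR^{-1}(\pp(\sigma))$ form the smallest
compatible family.
\end{proposition}

\begin{proof}
They form a compatible family, since $(P,\pp)$ is a map of systems of
fans. Let $(\gamma^*_\sigma)$ be another one. On the pairs
$(\delta,\sigma)$ with $\delta\prec\gamma^*_\sigma$, take the equivalence
relation generated by $(\delta,\tau)\sim(\delta,\sigma)$ for
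$\tau\prec\sigma$ and $\delta\prec\gamma^*_\tau$. This relation passes to
faces and identifies all $(\gamma^*_0,\sigma)$. So it defines an affine
system of quasi--fans indexed by $\Omega$, and
$\sigma\mapsto[\gamma^*_\sigma,\sigma]$ is a map into this system.
Dividing by $\gamma^*_0$ as in \cite{AH2}, Remark 5.9, we obtain an
$H$--invariant toric morphism. It factors through $p$, which gives
$\gamma_\sigma\subset\gamma^*_\sigma$.
\end{proof}

The lattice homomorphism of $s\colon X\to Y^s$ is surjective as well.
Pulling back the fan of $Y^s$ gives a quasi--fan $\Sigma$ in $N$. The
universal property of $s$ reads as follows. If $\Sigma'$ is a
quasi--fan whose cones contain $L$, and every $\sigma\in\Omega$ lies in
a cone of $\Sigma'$, then every cone of $\Sigma$ lies in a cone of
$\Sigma'$. We refer to this as {\it minimality} of $\Sigma$.

\section{Descent along Orbits}

In this section we prove the local statement on which our results over
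$\CC$ rest.

\begin{definition}
Let $\sigma$, $\gamma$ be cones with $\sigma^\circ\subset\gamma^\circ$,
and let $f$ be a morphism from a neighbourhood of $x\in B_\sigma$ in
$U_\sigma$ to a space $Z$. We say that $f$ {\it descends to $\gamma$ at
$x$} if
$$f^*\OO_{Z,f(x)}\subset\pi^*\OO_{U_\gamma,\pi(x)}.$$
\end{definition}

\begin{proposition}\label{descent}
Let $\varrho\subset\sigma$ be cones, let $V\subset U_\sigma$ be open,
and assume that $B:=V\cap B_\sigma$ is Zariski open in $B_\sigma$. Let
$f\colon V\to Z$ descend to $\gamma$ at some $x\in B$, and let
$f_\varrho:=f\circ\pi$ be its pullback to
$\pi^{-1}(V)\subset U_\varrho$.
\begin{enumerate}
\item $f$ descends to $\gamma$ at every point of $B$. (We then just say
that $f$ descends to $\gamma$.)
\item If $\delta$ is the face of $\gamma$ with
$\varrho^\circ\subset\delta^\circ$, then $f_\varrho$ descends to $\delta$
at some point of $B_\varrho$.
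\item If $\delta$ is any cone with $\varrho^\circ\subset\delta^\circ$,
and $f_\varrho$ descends to $\delta$ at all points of
$B_\varrho\cap\pi^{-1}(V)$, then $f$ descends to $\gamma+\delta$.
\end{enumerate}
\end{proposition}

For the proof we express descent by differential equations. Averaging
over the maximal compact subgroup of $T_\sigma$ decomposes a germ
$\varphi\in\OO_{U_\sigma,x}$ into its Fourier components $\varphi_m$.
Here $m$ runs through the characters of $T_\sigma$ that are
non--negative on $\sigma$. If $\varphi$ is holomorphic and bounded by
$K$ on a standard neighbourhood, then so is each $\varphi_m$.

For $v\in N$ let $D_v$ be the vector field with
$D_v\chi^u=\langle u,v\rangle\chi^u$. Call a germ {\it $v$--positive} if
it is annihilated by $D_v(D_v-1)\cdots(D_v-k)$ for some $k$, and set
$$C(\varphi):=\{v\in N;\ \hbox{every $\varphi_m$ is $v$--positive}\}.$$
The $D_v$ commute and are additive in $v$. Hence $C(\varphi)$ is a
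monoid. The next lemma is a variant of the logarithmic convexity of
domains of convergence of power series.

\begin{lemma}\label{positive}
Let $\sigma^\circ\subset\gamma^\circ$. Then
$\varphi\in\pi^*\OO_{U_\gamma,\pi(x)}$ holds if and only if
$\gamma\cap N\subset C(\varphi)$.
\end{lemma}

\begin{proof}
Let $S$ be the monoid of characters of $T_\gamma$ that are
non--negative on $\gamma$. Fix $w\in\sigma^\circ\cap N$. Since
$w\in\gamma^\circ$, there is a constant $c$ with
$\|u\|\le c\langle u,w\rangle$ for all $u\in S$. In particular, the set
$S_m$ of all $u\in S$ that restrict to $m$ on $T_\sigma$ is finite. If
$\varphi=\pi^*\Phi$, then $\varphi_m=\sum_{u\in S_m}\pi^*\Phi_u$, and this
is $v$--positive for every $v\in\gamma\cap N$.

Conversely, let $\gamma\cap N\subset C(\varphi)$. The monoid
$\gamma\cap N$ is finitely generated, and it generates the group
$N\cap\lin\gamma$. So $\varphi_m$ is a finite sum of common
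eigenfunctions of the $D_v$, $v\in N\cap\lin\gamma$, with weights
$u\in S_m$. They arise from $\varphi_m$ by applying polynomials in the
$D_v$.

Split $T=T_\gamma\times T''$, and split $U_\sigma$ accordingly. Choose a
connected product neighbourhood $A\times V''$ of $x$ on which all
$\varphi_m$ are bounded by $K$. Choose a relatively compact polydisc
$D\subset T_\gamma$ that maps into $A$. On $D\times V''$ we have
\begin{equation}\label{expansion}
\varphi_m=\sum_{u\in S_m}c_u\chi^u
\end{equation}
with holomorphic functions $c_u$ on $V''$. By the identity theorem,
(\ref{expansion}) holds on $A\times V''$.

Put $n:=\langle m,w\rangle$. At a fixed point of $V''$, the sum
(\ref{expansion}) is a Laurent polynomial with exponents of norm at most
$cn$, bounded by $K$ on $D$. Multiply it by a monomial to get a
polynomial of degree $O(n)$, apply Cauchy's estimates at the centre of
$D$, and expand binomially. This gives $|c_u|\le KR^n$ with $R$
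independent of $m$.

Now choose $\varepsilon<1/R$. On a suitable standard neighbourhood of
$\pi(x)$ we have $|\chi^u|\le\varepsilon^{\langle u,w\rangle}$ for all
$u\in S$. The number of $u\in S$ with $\langle u,w\rangle=n$ grows
polynomially in $n$. So $\Phi:=\sum_{u\in S}c_u\chi^u$ converges
uniformly there. The germs $\pi^*\Phi$ and $\varphi$ have the same
components and thus are equal.
\end{proof}

\begin{proof}[Proof of Proposition \ref{descent}]
Choose a chart $W\to Z$, open or \'etale, with a point $z'$ above
$z:=f(x)$, and embed $W$ into a domain in $\CC^r$. On a small standard
neighbourhood $V_0$ of $x$, the map $f$ lifts holomorphically to $W$,
sending $x$ to $z'$. Let $\varphi^1,\dots,\varphi^r$ be the coordinates
of the lift. Descent of $f$ at points of $V_0$, and of $f_\varrho$ at
points above $V_0$, can be tested on these functions.

By the identity theorem, $C(\varphi^j)$ is the same at all points of
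$B\cap V_0$. This applies near any point of $B$. So by Lemma
\ref{positive}, descent to $\gamma$ is a locally constant property on
the connected set $B$, which proves i). Assertion ii) holds because
$U_\delta$ is open in $U_\gamma$ and the image of $B_\varrho$ meets every
neighbourhood of $x$.

We prove iii). Let $\varphi$ be one of the $\varphi^j$ and let
$v\in\delta\cap N$. Since $T_\varrho\subset T_\sigma$, the Fourier
components of $\varphi$ with respect to $T_\varrho$ are holomorphic on
$V_0$. At a point of $B_\varrho$ above $V_0$ they pull back to the
components of $\pi^*\varphi$. By Lemma \ref{positive} and the identity
theorem they are $v$--positive on all of $V_0$. Each $\varphi_m$ is
obtained from one of them by a further averaging, and averaging
commutes with $D_v$. Thus $v\in C(\varphi)$, and therefore
$$(\gamma\cap N)+(\delta\cap N)\subset C(\varphi).$$

The monoid on the left need not be saturated, so a global argument is
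needed. Let $v\in(\gamma+\delta)\cap N$. By (\ref{interior}) there is a
$w\in\sigma^\circ\cap N$ with $w-v\in\gamma+\delta$. For some $k>0$, both
$kv$ and $k(w-v)$ lie in $C(\varphi)$. As $D_w\varphi_0=0$, the
component $\varphi_0$ is both $kv$--positive and $(-kv)$--positive.
Hence $D_v\varphi_0=0$.

On $B\cap V_0$ we have $\varphi=\varphi_0$. So
$t\mapsto f(\lambda_v(t)x)$ is constant near $t=1$. This map is defined
on the complement of a finite set in $\CC^*$, and hence it has the
constant value $z$. Moving $x$ slightly along its $\lambda_v$--orbit, we
may assume that the loop $\theta\mapsto\lambda_v(e^{i\theta})x$,
$0\le\theta\le2\pi$, lies in $B$. Taking $z'$ as second coordinate, we
lift it to a closed loop in $V\times_ZW$, which is \'etale over $V$.

Consequently $\varphi$ continues analytically along the loop and returns
to itself. The same then holds for each $\varphi_m$ and for each of its
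$D_v$--eigencomponents. Such a component has an eigenvalue
$a\in\frac1k\ZZ_{\ge0}$, and continuation multiplies it by $e^{2\pi ia}$.
So $a$ is an integer, and $v\in C(\varphi)$. Lemma \ref{positive} now
gives iii).
\end{proof}

\section{Factorization of Invariant Morphisms}

We now extend the universal property of the toric prequotient
$p\colon X\to Y$.

\begin{theorem}\label{factor}
Let $f\colon X\to Z$ be an $H$--invariant morphism to a space. Then
there are a space $\Gamma$, an $H$--invariant morphism
$q\colon X\to\Gamma$, an \'etale morphism $e\colon\Gamma\to Y$ and a
morphism $h\colon\Gamma\to Z$ such that
$$p=e\circ q,\qquad f=h\circ q.$$
If $Z$ is a prevariety, then $\Gamma$ can be chosen to be a prevariety.
\end{theorem}

To pass from analytic germs to algebraic morphisms we use the
following lemma.

\begin{lemma}\label{graph}
Let $g\colon V\to Y'$ be a dominant morphism of irreducible normal
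prevarieties, with $\CC(Y')$ algebraically closed in $\CC(V)$. Let
$f\colon V\to Z$ be a morphism to an algebraic space, and suppose that
$f^*\OO_{Z,f(x)}\subset g^*\OO_{Y',g(x)}$ for all $x$ in a non--empty set
$A\subset V$. Then, on a Zariski neighbourhood of $A$, we have
$g=e\circ q$ and $f=h\circ q$ with an \'etale morphism
$e\colon\Gamma\to Y'$. If $Z$ is separated, then $e$ is an open
embedding.
\end{lemma}

\begin{proof}
Let $\Gamma'$ be the normalization of the reduced closure of the image
of $(g,f)\colon V\to Y'\times Z$. Let $q\colon V\to\Gamma'$ be the induced
dominant morphism, and let $e$, $h$ be the two projections.

Let $x\in A$. The maps $q^*$ and $g^*$ into $\OO_{V,x}$ are injective.
Normalization commutes with passing to \'etale charts and to the
associated complex spaces. Hence $q^*\OO_{\Gamma',q(x)}$ is the
normalization of the image of $\OO_{Y'\times Z,(g(x),f(x))}$ in
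$\OO_{V,x}$. By assumption this image is $g^*\OO_{Y',g(x)}$, which is
normal. So $e$ is \'etale at $q(x)$, and we take for $\Gamma$ the
\'etale locus of $e$.

The assumption on the function fields shows that $e$ is birational. If
$Z$ is separated, then $e$ is separated, and Zariski's Main Theorem
gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{factor}]
We show that $f|_{U_\sigma}$ descends to $\gamma_\sigma$ at each stage of
the construction of the smallest compatible family. Trivially it
descends to $\sigma$, and $f|_T$ descends to $L_\RR$ by invariance. So
Proposition \ref{descent} iii) with $\varrho=\{0\}$ gives descent to
$\sigma+L_\RR$.

Consider a local step for $\tau\prec\sigma$. By \ref{descent} iii) with
$\varrho=\tau$, the map $f|_{U_\sigma}$ descends to
$\gamma_\sigma+\gamma_\tau$. By \ref{descent} ii) and i), the map
$f|_{U_\tau}$ descends to the face $\delta$ of $\gamma_\sigma$. Applying
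\ref{descent} iii) to $f|_{U_\tau}$, again with $\varrho=\tau$, we get
descent to $\gamma_\tau+\delta$. Thus Lemma \ref{steps} and Proposition
\ref{smallest} yield
$$f^*\OO_{Z,f(x)}\subset p^*\OO_{Y,p(x)}\qquad\hbox{for all }x\in X.$$

In the algebraic case we apply Lemma \ref{graph} with $A=X$. The space
$\Gamma$ constructed there is a prevariety if $Z$ is one. The map $q$ is
$H$--invariant, because a dominant morphism from $H\times X$ has only
one lift to a normalization.

In the analytic case, let $e\colon\Gamma\to Y$ be the \'etal\'e space of
germs of holomorphic maps from $Y$ to $Z$, and let $h$ be evaluation.
For each $x\in X$ there is a unique germ $q(x)$ at $p(x)$ whose
composition with $p$ equals $f$ near $x$. By uniqueness $q$ is
continuous, and hence holomorphic. It is $H$--invariant, because $H$ is
connected and $e$ has discrete fibres.
\end{proof}

\section{Categorical Prequotients}

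For a labelled cone $\omega$ of $Y$, let $U_\omega$, $B_\omega$ and
$y_\omega$ denote the corresponding chart, orbit and distinguished
point of $Y$. The distinguished points of $X$ are written $x_\sigma$.

\begin{theorem}\label{nonsep}
The following statements are equivalent:
\begin{enumerate}
\item For every labelled cone $\omega$ of $Y$,
\begin{itemize}
\item[\rm(a)] $\omega^\circ$ is the union of the sets
$P_\RR(\sigma^\circ)$ with $\sigma\in\pp^{-1}(\omega)$,
\item[\rm(b)] the partially ordered set $\pp^{-1}(\omega)$ is connected.
\end{itemize}
\item $p$ is surjective, has connected fibres, and is a quotient map
for the complex topologies.
\item $p$ is a categorical quotient among prevarieties, among algebraic
spaces and among complex spaces.
\item The action of $H$ has a categorical quotient in at least one of
these three categories.
\end{enumerate}
\end{theorem}

Condition (a) is the non--separated form of weak properness, compare
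\cite{AH3}, Proposition 1.2. Before proving the theorem we show that
$p$ is the only candidate for a quotient.

Note that a categorical quotient $\kappa\colon X\to Q$, in any of the
categories of spaces considered in this article, is surjective.
Otherwise $\kappa$ maps into a proper connected open subspace
$Q'\subset Q$, and then $\id_Q$ factors through $Q'$.

\begin{lemma}\label{candidate}
If $\kappa\colon X\to Q$ is a categorical quotient in one of the three
categories of Theorem \ref{nonsep}, then the morphism $u\colon Q\to Y$
with $p=u\circ\kappa$ is an isomorphism.
\end{lemma}

\begin{proof}
Write $\kappa=h\circ q$ as in Theorem \ref{factor}. The universal
property gives $r\colon Q\to\Gamma$ with $q=r\circ\kappa$, and it shows
$h\circ r=\id_Q$ and $u=e\circ r$. At each point $\kappa(x)$, the map
$r^*$ is surjective because $r^*h^*=\id$. It is injective because
$\kappa^*r^*e^*=p^*$. So $u$ is \'etale.

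Each $t\in T$ induces an automorphism of $Q$, and $\kappa$ and $u$ are
equivariant. The $T$--orbits of $Q$ are the finitely many sets
$\kappa(B_\sigma)$. Fix $\sigma$ and set $\omega:=\pp(\sigma)$. Since $P$
is surjective, $B_\sigma\to B_\omega$ is an open surjection with
connected fibres. On these fibres $\kappa$ is constant. So
$\kappa(B_\sigma)$ is the image of a continuous section of $u$ over
$B_\omega$, and in particular it is open in $u^{-1}(B_\omega)$.

Choose a section $j$ of $u$ through $\kappa(x_\sigma)$ over a standard
neighbourhood $V$ of $y_\omega$. Recall that $V$ meets each orbit of
$U_\omega$ in a non--empty connected set. Hence the open set
$Q_\sigma:=T\cdot j(V)$ contains exactly one orbit above each orbit of
$U_\omega$. In the algebraic cases $Q_\sigma$ is constructible, and
therefore Zariski open. The map $u\colon Q_\sigma\to U_\omega$ is \'etale
and bijective, so it is an isomorphism. Moreover
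$\kappa^{-1}(Q_\sigma)$ is open and $T$--stable, so it contains
$U_\sigma$.

Thus $Q$ is glued from the affine toric varieties $Q_\sigma$ along open
toric subvarieties. So $Q$ is a toric prevariety, and $\kappa$ and $u$
are toric. The universal property of $p$ now provides an inverse
of $u$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{nonsep}]
``i)$\Rightarrow$ii)'': Surjectivity follows from (a). By the Fibre
Formula 3.5 of \cite{AH2}, the fibre $p^{-1}(y_\omega)$ is the union of
the sets $G\cdot x_\sigma$ with $\pp(\sigma)=\omega$. Here $G$ is the
subtorus given by $P_\RR^{-1}(\lin\omega)$. If $\tau\prec\sigma$ both lie
above $\omega$, then $x_\sigma\in\overline{G\cdot x_\tau}$. So (b) implies
that the fibres are connected.

By (a) there is a simplicial fan $\Lambda$ with support $\omega$ such
that each $\eta\in\Lambda$ lies in some $P_\RR(\sigma)$ with
$\pp(\sigma)=\omega$. For each $\eta$ choose a rational linear section of
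$P_\RR$ that maps $\eta$ into $\sigma$. Let $k>0$ be a common
denominator of these sections. Then $k\cdot\id$ defines a proper
surjection $X_\Lambda\to U_\omega$ which factors through $p$ on each
affine chart. So if $A\subset Y$ has an open preimage in $X$, then it
has an open preimage in $X_\Lambda$, and $A\cap U_\omega$ is open.

``ii)$\Rightarrow$iii)'': Write a given invariant morphism as
$f=h\circ q$ according to Theorem \ref{factor}. Since $e$ is a local
homeomorphism, $q$ is constant on the fibres of $p$. Hence $q=j\circ p$
with a continuous section $j$ of $e$. Such a section is holomorphic and
has an open image. In the algebraic case $j(Y)=q(X)$ is constructible,
so it is Zariski open, and $e$ maps it isomorphically onto $Y$. Thus $j$
is a morphism, and $f=(h\circ j)\circ p$.

For prevarieties and complex spaces the factorization is unique, since
$p$ is surjective and $Y$ is reduced. For algebraic spaces, the
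equalizer $E\to Y$ of two factorizations is a monomorphism of finite
type through which $p$ factors. The reduced closure of the image of $X$
in $E$ is irreducible, and it is separated and bijective over $Y$. By
Zariski's Main Theorem it is isomorphic to $Y$. Hence $E=Y$.

The implication ``iii)$\Rightarrow$iv)'' is trivial.

``iv)$\Rightarrow$i)'': By Lemma \ref{candidate}, $p$ is itself a
quotient in the given category, so it is surjective. Let
$A\subset U_\omega$ be connected and Zariski closed. We claim that
$p^{-1}(A)$ is not a disjoint union of non--empty Zariski closed subsets
$F_1$, $F_2$ with $F_2$ closed in $X$.

Suppose it were. Then $A\ne U_\omega$, since $X$ is irreducible, and the
$F_i$ are $H$--stable. Let $Z$ be the prevariety obtained by glueing to
$Y$ a second copy $U'$ of $U_\omega$ along $U_\omega\setminus A$. The maps
$$X\setminus F_2\to Y,\qquad p^{-1}(U_\omega)\setminus F_1\to U'$$
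given by $p$ glue to an $H$--invariant morphism $X\to Z$. Its
factorization through $p$ maps $A$ into the disjoint union of the two
copies of $A$, and the image meets both. This contradicts connectedness
and proves the claim.

If (b) fails, then the fibre over $A:=\{y_\omega\}$ has such a
decomposition. If (a) fails, then there is a lattice point
$v\in\omega^\circ$ outside all $P_\RR(\sigma^\circ)$ with
$\pp(\sigma)=\omega$, and $v\ne0$ by surjectivity. Consider the closed
curve
$$A:=\lambda_v(\CC^*)\cup\{y_\omega\}\subset U_\omega,$$
and set $F_2:=p^{-1}(y_\omega)$ and $F_1:=p^{-1}(A)\setminus F_2$. Let
$\pp(\sigma)=\omega$. The line $\RR v$ misses $P_\RR(\sigma)^\circ$. So
there is an integral linear form $m$ that vanishes on $v$ and is
non--negative but not identically zero on $P_\RR(\sigma)$. The function
$\chi^{m\circ P}$ is regular on $U_\sigma$, vanishes on $B_\sigma$ and
equals $1$ on $F_1\cap U_\sigma$. Hence the closure of $F_1$ misses
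$F_2$, which contradicts the claim.
\end{proof}

We conclude this section by showing that both (a) and (b) are needed,
even for surjective $p$. In the two examples $L$ is the kernel of the
given map $P$. Lemma \ref{steps} assigns the preimage of the positive
orthant to a connected subset of $\Omega$ that contains all maximal
cones. So $\pp$ is constant on this subset, and $Y$ is an affine space.

\begin{example}
Let $X\subset\CC^4$ have the maximal cones $\cone(e_1,e_2,e_4)$ and
$\cone(e_3,e_4)$. Let $P$ correspond to
$p(z)=(z_1z_3z_4,\,z_2z_4)$. Then (a) holds. The only cones above
$\cone(e_1)$ are $\cone(e_1)$ and $\cone(e_3)$, so (b) fails.
\quad$\diamondsuit$
\end{example}

\begin{example}
Let $X\subset\CC^6$ have as maximal cones the faces of the orthant with
index sets $\{2,3,4\}$, $\{1,3,5\}$, $\{1,2,6\}$ and $\{4,5,6\}$. Let $P$
correspond to $p(z)=(z_1z_5z_6,\,z_2z_4z_6,\,z_3z_4z_5)$. Then $p$ is
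surjective and (b) holds. But $(3,1,1)$ lies in no $P_\RR(\sigma)$, so
(a) fails. \quad$\diamondsuit$
\end{example}

\section{Separated Algebraic Quotients}

For separated targets, $p$ is replaced by the toric quotient
$s\colon X\to Y^s$, and the criterion becomes simpler.

\begin{theorem}\label{sep}
The following statements are equivalent:
\begin{enumerate}
\item $s$ is surjective.
\item The action of $H$ has a categorical quotient among varieties.
\item The action of $H$ has a categorical quotient among separated
algebraic spaces.
\end{enumerate}
If they hold, then $s$ is the quotient in both categories.
\end{theorem}

As in the divisorial case treated in \cite{AH4}, the criterion comes
from a decomposition of invariant morphisms.

\begin{proposition}\label{sepfactor}
Let $f\colon X\to Z$ be an $H$--invariant morphism to a separated
algebraic space. Then $f=h\circ s$ with a morphism $h\colon W\to Z$
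defined on a Zariski open neighbourhood $W$ of $s(X)$.
\end{proposition}

\begin{proof}
Call a cone $\gamma$ {\it admissible} if there are a Zariski open set
$V_\gamma\subset U_\gamma$ meeting $B_\gamma$ and a morphism
$h_\gamma\colon V_\gamma\to Z$ such that $h_\gamma\circ\pi=f$ on the
preimage of $V_\gamma$ in $T$. Since $Z$ is separated, two choices of
$h_\gamma$ agree where both are defined. The cones of $\Omega$ and the
subspace $L_\RR$ are admissible. Subcones of admissible cones are
admissible, because $V_\gamma$ meets every orbit. We claim:
\begin{itemize}
\item[$(*)$] If $\gamma$ and $\delta$ are admissible and
$\delta^\circ\cap\gamma\ne\emptyset$, then $\gamma+\delta$ is admissible.
\end{itemize}
Indeed, $\varrho:=\gamma\cap\delta$ satisfies
$\varrho^\circ\subset\delta^\circ$. The pullbacks of $h_\gamma$ and
$h_\delta$ to $U_\varrho$ agree near a general point of $B_\varrho$. So by
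Proposition \ref{descent} i), the pullback of $h_\gamma$ descends to
$\delta$. By \ref{descent} iii), $h_\gamma$ descends to $\gamma+\delta$.
Now Lemma \ref{graph}, applied to $V_\gamma\to U_{\gamma+\delta}$,
gives $(*)$.

Choose a finite set $E\subset N$ such that $L_\RR$ and each
$\sigma\in\Omega$ are generated by subsets of $E$. Consider the maximal
ones among the admissible cones generated by subsets of $E$. By $(*)$
they contain $L$. Let $\gamma$, $\gamma'$ be two of them, and let $\delta$
be the face of $\gamma'$ with
$(\gamma\cap\gamma')^\circ\subset\delta^\circ$. Then $(*)$ and maximality
give $\delta\subset\gamma$, that is, $\delta=\gamma\cap\gamma'$. So these
cones and their faces form a quasi--fan. By minimality of $\Sigma$,
every cone of $\Sigma$ is admissible.

Finally let $\sigma\in\Omega$, and take $\gamma\in\Sigma$ with
$\sigma^\circ\subset\gamma^\circ$. Then $f=h_\gamma\circ\pi$ near a general
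point of $B_\sigma$. By \ref{descent} i), $f$ descends to $\gamma$ at every
point of $B_\sigma$. So Lemma \ref{graph} applies to $s$ with $A=X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sep}]
If $s$ is surjective, then Proposition \ref{sepfactor} gives the
required factorizations. They are unique because the targets are
separated.

Conversely, let $\kappa\colon X\to Q$ be a quotient in one of the two
categories. Write $\kappa=h\circ s$ with $h\colon W\to Q$. There is an
$r\colon Q\to W$ with $s=r\circ\kappa$. The map $r\circ h$ is the identity
on the dense set $s(X)$, and hence on $W$. Since $\kappa$ is surjective,
we get $s(X)=r(Q)=W$. So $s(X)$ is an open toric subvariety of $Y^s$, and
minimality of $\Sigma$ gives $s(X)=Y^s$.
\end{proof}

A morphism of dense constructible subsets of varieties is by definition
a map that extends to a morphism on an open neighbourhood (see
\cite{BB}). So Proposition \ref{sepfactor} also generalizes the theorem
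of \cite{Ce}:

\begin{corollary}\label{dc}
The map $s\colon X\to s(X)$ is always a categorical quotient among dense
constructible subsets. \qed
\end{corollary}

For trivial $H$ we obtain the criterion behind the example in
\cite{AH2}, Section 4:

\begin{corollary}
A toric prevariety has a separation if and only if its toric separation
is surjective. \qed
\end{corollary}

\section{Hausdorff Analytic Quotients}

A Zariski neighbourhood of $B_\gamma$ is dense in each orbit of
$U_\gamma$. A complex neighbourhood need not be, and this changes the
answer. Let $\FF$ be the set of cones occurring in the smallest tight
family.

\begin{theorem}\label{analytic}
The action of $H$ has a categorical quotient among Hausdorff complex
spaces if and only if every face of a cone of $\FF$ belongs to $\FF$. In
this case $\FF=\Sigma$, and the quotient is $s$.
\end{theorem}

Let $Y^a$ be the toric prevariety obtained by glueing the $U_\gamma$,
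$\gamma\in\FF$, along all common faces. There is a natural
$H$--invariant toric morphism $a\colon X\to Y^a$. Its image is the union
of the orbits $B_\gamma$ with $\gamma\in\FF$.

\begin{lemma}\label{hausdorff}
The set $a(X)$ has a Hausdorff open neighbourhood in $Y^a$.
\end{lemma}

\begin{proof}
Let $\gamma,\gamma'\in\FF$, neither being a face of the other. By
tightness, $\gamma^\circ\cap\gamma'$ and $\gamma\cap(\gamma')^\circ$ are
empty. Choose $u\in M$ in the relative interior of
$(\gamma-\gamma')^\vee$. Suppose $u$ vanished at some $w\in\gamma^\circ$.
Then $-w=b-b'$ with $b\in\gamma$ and $b'\in\gamma'$, and $b'=w+b$ would lie
in $\gamma^\circ\cap\gamma'$. So $\chi^u$ vanishes on $B_\gamma$, and
likewise $\chi^{-u}$ vanishes on $B_{\gamma'}$. The open sets
$\{|\chi^u|<1\}\subset U_\gamma$ and $\{|\chi^{-u}|<1\}\subset U_{\gamma'}$
do not meet in the dense torus, so they are disjoint.

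Taking finite intersections, we find open neighbourhoods
$V_\gamma\subset U_\gamma$ of the $B_\gamma$ such that any two of them are
disjoint or lie in a common affine chart. Their union is Hausdorff.
\end{proof}

\begin{proposition}\label{anfactor}
Every $H$--invariant holomorphic map $f$ from $X$ to a Hausdorff complex
space $Z$ is of the form $h\circ a$, with $h$ holomorphic on an open
neighbourhood of $a(X)$.
\end{proposition}

\begin{proof}
This time call $\gamma$ {\it admissible} if there is a holomorphic map
$h_\gamma$ from an open neighbourhood of the whole orbit
$B_\gamma\subset U_\gamma$ to $Z$, with $h_\gamma\circ\pi=f$ on the preimage
in $T$. The cones of $\Omega$ and $L_\RR$ are admissible.

If $\sigma$ is admissible and $h_\sigma$ descends to $\gamma$, then $\gamma$
is admissible. Indeed, each point of $B_\gamma$ has a standard
neighbourhood $V$ with a map to $Z$ whose pullback to $T$ equals $f$ on
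some non--empty open set. The preimage of $V$ in $T$ is connected and
$Z$ is Hausdorff, so equality holds on the whole preimage. By density
these local maps glue.

Now let $\gamma$, $\gamma'$ be admissible, let
$v\in(\gamma')^\circ\cap\gamma$ be a lattice point, and let
$\delta\prec\gamma$ be the face with $v\in\delta^\circ$. Set
$\varrho:=\RR_{\ge0}v$. The pullbacks of $h_\gamma$ and $h_{\gamma'}$ to
$U_\varrho$ agree where both are defined, and the second is defined along
all of $B_\varrho$. By Proposition \ref{descent} iii), $h_\gamma$ descends
to $\gamma+\gamma'$. By \ref{descent} ii) and i), the pullback of
$h_{\gamma'}$ descends to $\delta$. So by \ref{descent} iii), $h_{\gamma'}$
descends to $\gamma'+\delta$. Hence $\gamma+\gamma'$ and $\gamma'+\delta$ are
admissible.

Taking $v=0$ shows that the cones $\sigma+L_\RR$ are admissible. By Lemma
\ref{steps}, so are all $\gamma\in\FF$. By density, the $h_\gamma$ glue to
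a map $h$ with $f=h\circ a$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{analytic}]
Let $\FF$ be closed under taking faces. Then $\FF$ is a quasi--fan: for
$\gamma,\gamma'\in\FF$, the face $\delta\prec\gamma$ with
$(\gamma\cap\gamma')^\circ\subset\delta^\circ$ is a face of $\gamma'$ by
tightness, and so equals $\gamma\cap\gamma'$. By minimality, each cone of
$\Sigma$ lies in a cone of $\FF$. The converse holds too, since $\Sigma$
defines a tight family. Thus $\FF=\Sigma$, and $a=s$ is surjective. By
Proposition \ref{anfactor} it is a categorical quotient.

Conversely, let $\kappa\colon X\to Q$ be a categorical quotient. By Lemma
\ref{hausdorff} and Proposition \ref{anfactor}, we have $\kappa=h\circ a$
with $h$ defined on a Hausdorff open neighbourhood $W$ of $a(X)$. As in
the proof of Theorem \ref{sep} it follows that $a(X)=W$. So $a(X)$ is
open in $Y^a$, which means that $\FF$ is closed under taking faces.
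\end{proof}

In particular, if a Hausdorff analytic quotient exists, then so does a
separated algebraic one. The converse is false.

\begin{example}\label{octa}
Consider the following nine vectors, which generate $\ZZ^4$:
$$a_\pm=(\pm1,0,0,1),\qquad b_\pm=(0,\pm1,0,1),\qquad c_\pm=(0,0,\pm1,1),$$
$$m=a_++c_+,\qquad m'=b_++c_-,\qquad k=(1,1,0,3).$$
Let $L$ be the kernel of the corresponding map $\ZZ^9\to\ZZ^4$. Let
$X\subset\CC^9$ be the open toric subvariety whose maximal cones are
indexed by the eight triples $\{a_\pm,b_\pm,c_\pm\}$ and by $\{a_-,m\}$,
$\{b_-,m'\}$ and $\{k\}$. We describe all cones modulo $L$.

The steps of Lemma \ref{steps} enlarge the rays through $m$ and $m'$ to
$\cone(a_+,c_+)$ and $\cone(b_+,c_-)$. They enlarge $\cone(a_-,m)$ and
$\cone(b_-,m')$ to
$$\alpha:=\cone(a_+,a_-,c_+),\qquad \beta:=\cone(b_+,b_-,c_-).$$
The resulting family is tight. So $\FF$ consists of $\alpha$, $\beta$, the
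ray through $k$, and the proper faces of the cone over the octahedron.
The face $\cone(a_+,a_-)$ of $\alpha$ is missing. Hence there is no
quotient among Hausdorff complex spaces.

The vector $(0,0,0,1)$ lies in the relative interiors of both
$\cone(a_+,a_-)$ and $\cone(b_+,b_-)$. So cones of $\Sigma$ that contain
$\alpha$ and $\beta$ have a common face containing
$\delta:=\cone(a_+,a_-,b_+,b_-)$. It follows that the maximal cones of
$\Sigma$ are the two pyramids $\delta+\RR_{\ge0}c_\pm$. Their interiors
contain $a_-+m$ and $b_-+m'$ respectively, and $k\in\delta^\circ$. All
other cones of $\Sigma$ are proper faces of the cone over the
octahedron. So $s$ is surjective, and it is a categorical quotient
among separated algebraic spaces. Note that $s$ is not weakly proper.
\quad$\diamondsuit$
\end{example}

In this example $\dim T/H=4$, and this is the least possible value.

\begin{corollary}
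If $\dim T/H\le3$, then a categorical quotient among Hausdorff complex
spaces exists if and only if $s$ is surjective.
\end{corollary}

\begin{proof}
We show that two faces $\delta\prec\gamma$ and $\delta'\prec\gamma'$ of
cones of $\FF$ are equal if their relative interiors meet. Then all these
faces form a quasi--fan. As in the proof of Theorem \ref{analytic} it
equals $\Sigma$, so that $a=s$, and the assertion follows.

We work modulo $\gamma_0$. If $\delta$ or $\delta'$ belongs to $\FF$, then
$\delta=\delta'$ by tightness. Each ray of a cone of $\FF$ is the image of
a ray of $\Omega$, so by tightness it belongs to $\FF$. Thus we may assume
that $\delta$, $\delta'$ are facets of three--dimensional cones. If they
span different planes, then $\gamma^\circ$ meets $(\gamma')^\circ$. This
forces $\gamma=\gamma'$ and $\delta=\delta'$, a contradiction. If they span
the same plane and differ, then a ray of one meets the relative interior
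of the other, which we have excluded.
\end{proof}

\section{Arbitrary Ground Fields}

When the targets are varieties, the analytic arguments of Section 2 can
be replaced by an argument on Laurent polynomials. Let $\KK$ be an
algebraically closed field, and let $X$ and $s\colon X\to Y^s$ be defined
over $\KK$ by the same convex--geometrical data as before.

\begin{theorem}\label{field}
Over $\KK$, every $H$--invariant morphism from $X$ to a variety factors
through an open neighbourhood of $s(X)$. A categorical quotient among
varieties exists if and only if $s$ is surjective, and then it is $s$.
\end{theorem}

For $0\ne b\in\KK[M]$, let $\nu_b(v)$ be the minimum of
$\langle u,v\rangle$ over the exponents $u$ of $b$. The function $\nu_b$
is concave, and $\nu_{bc}=\nu_b+\nu_c$. We call a fraction $a/b$ of
coprime Laurent polynomials {\it normalized at $v$} if $0$ is an exponent
of $b$ and $\nu_b(v)=0$. This can always be achieved by multiplying $a$
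and $b$ by a monomial.

\begin{lemma}\label{newton}
Let $a/b\ne0$ be normalized at a point of $\sigma^\circ$, and suppose that
it belongs to the algebraic local ring of $U_\sigma$ at a point
$x\in B_\sigma$. Then $a,b\in\KK[\sigma^\vee\cap M]$ and $b(x)\ne0$.
\end{lemma}

\begin{proof}
Since $\KK[M]$ is factorial, there is a $c\in\KK[M]$ such that $ac$ and
$bc$ are regular on $U_\sigma$ and $(bc)(x)\ne0$. Then $\nu_b+\nu_c=0$ on
$\sigma$, so both concave functions are linear there. The function
$\nu_b$ is non--positive and vanishes at a point of $\sigma^\circ$. Hence
$\nu_b=\nu_c=0$ and $\nu_a\ge0$ on $\sigma$. So $a$, $b$ and $c$ are regular
on $U_\sigma$, and $b(x)\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{field}]
We follow the proof of Proposition \ref{sepfactor}. The ground field
mattered only in $(*)$ and in the last paragraph.

For $(*)$, choose an affine open set $Z_0\subset Z$ that meets
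$h_\gamma(B_\gamma\cap V_\gamma)$. Then $h_\gamma^{-1}(Z_0)$ meets every orbit
of $U_\gamma$. Comparing the pullbacks to $U_{\gamma\cap\delta}$, we see
that $h_\delta^{-1}(Z_0)$ meets $B_\delta$. So each non--zero pullback
$a/b$ of a coordinate function of $Z_0$ is regular at general points of
$B_\gamma$ and of $B_\delta$. Normalize it at a point of $\gamma^\circ$. By
Lemma \ref{newton}, $a$ and $b$ are regular on $U_\gamma$. Hence $a/b$ is
normalized at every point of $\gamma$, in particular at a point of
$\delta^\circ$. By the lemma again, $a$ and $b$ are regular on $U_\delta$,
and so on $U_{\gamma+\delta}$. As $0$ is an exponent of $b$, the function
$b$ does not vanish identically on $B_{\gamma+\delta}$. This proves $(*)$.

For the last paragraph, let $x\in B_\sigma$, and let $\gamma\in\Sigma$ with
$\sigma^\circ\subset\gamma^\circ$. Choose an affine neighbourhood $Z_0$ of
$f(x)$. Since $\gamma$ is admissible, each coordinate function $a/b$ is
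regular both at $x$ and at general points of $B_\gamma$. Normalize it at a
point of $\sigma^\circ$. Applying Lemma \ref{newton} to $\gamma$ and to
$\sigma$, we find that $a$ and $b$ are regular on $U_\gamma$ and that
$b(s(x))=b(x)\ne0$. So the rational map from $Y^s$ to $Z$ induced by $f$
is defined at $s(x)$.

This gives the factorization. The criterion follows from it exactly as
in the proof of Theorem \ref{sep}.
\end{proof}

\end{document}
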